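# A short proof of the Hilbert theorem for βγ- and bc-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linshaw proved that the invariants of a βγ-, bc- or bcβγ-system under a reductive subgroup of $GL_n$ are strongly finitely generated. We give a short proof that uses no structure theory or representation theory of $\mathcal W_{1+\infty}$. The decoupling relations, previously the subject of a separate paper, follow from the identity $\frac1{u+v}(\frac1u+\frac1v)=\frac1{uv}$ and Cauchy's determinant. The passage to an arbitrary group is one Lagrange interpolation. The proof gives an explicit finite generating set and extends to other free fields.

## 1. Introduction

Let $V=\mathbb C^n$. The βγ-system $\mathcal S$ and the bc-system $\mathcal E$ are freely generated by fields $\beta^1,\dots,\beta^n$ spanning $V$ and $\gamma^1,\dots,\gamma^n$ spanning $V^*$. The only singular operator products of generators are
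$$\beta^i(z)\gamma^j(w)\sim\frac{\delta_{ij}}{z-w},\qquad \gamma^i(z)\beta^j(w)\sim\frac{-\epsilon\,\delta_{ij}}{z-w}.$$
For $\mathcal S$ the generators are even and $\epsilon=1$. For $\mathcal E$ they are odd and $\epsilon=-1$. A set *strongly generates* a vertex algebra if the iterated Wick products of its elements and their derivatives span the algebra.

**Theorem 1.** *Let $G\subset GL(V)$ be reductive, and let $F$ be $\mathcal S$, $\mathcal E$ or $\mathcal E\otimes\mathcal S$. Then $F^G$ is strongly finitely generated.*

*More precisely, choose $d_0\ge2$ such that the classical ring $\mathrm{Sym}\big((V\oplus V^*)^{\oplus 2n}\big)^G$ is generated in degrees at most $d_0$. Then $F^G$ is strongly generated by the invariant normally ordered polynomials of degree at most $d_0$ in the generators and their derivatives of order less than $d_0(n^2+2n)$.*

### Previous work

The first assertion is due to Linshaw [L1]. Besides classical invariant theory, his proof has three ingredients.

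1. The algebra $\mathcal S^{GL_n}\cong\mathcal W_{1+\infty,-n}$ is strongly generated by $n^2+2n$ fields. This is the main theorem of [L2], proved by a long inductive analysis of a quantum correction to a determinantal relation. For $\mathcal E$ the corresponding input is [FKRW].
2. The algebras $\mathcal S$ and $\mathcal E$ decompose into irreducible highest-weight $\mathcal W_{1+\infty}$-modules [KR].
3. Each of these modules has a finiteness property, proved in [L1, §5] by a chain of lemmas on enveloping algebras acting on tensor powers.

The later proofs for reductive groups that I know, in [L3, L4, CL1, CL2], follow the same scheme for other free fields. In [L4] the quantum correction for $Sp_{2n}$ is evaluated in closed form, and this is the technical heart of that paper. Riesen [R] recently treated finite groups acting on simple, strongly finitely generated vertex algebras with a connected nonnegative integer grading. His theorem does not cover groups of positive dimension.

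### What is new

Ingredient 1 is proved here from scratch, for bosons and fermions together, by a cycle formula with a one-paragraph proof (Lemma 3 and Proposition 4). Ingredients 2 and 3 are replaced by a direct statement about single monomials (Proposition 5), so no irreducible modules or enveloping algebras appear. To my knowledge, the cycle formula, this monomial argument and the explicit bound in Theorem 1 are new.

Several ideas are retained from Linshaw. These are the use of Weyl's polarization theorem, the use of determinantal relations to eliminate generators (see also [BFH]), and the use of modes of quadratic fields to realize prescribed maps on finitely many variables. Combining a degree bound with a derivative bound is also the plan of [R].

Apart from basic vertex algebra formalism and Wick's theorem [K], we use only two classical facts.

* **Cauchy's determinant.** $\det\big(\frac1{x_i+y_j}\big)=\prod_{i<j}(x_i-x_j)(y_i-y_j)\big/\prod_{i,j}(x_i+y_j)$.
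* **Hilbert–Weyl.** Let $U$ be a finite-dimensional representation of a reductive group $G$. Then $\mathrm{Sym}(U^{\oplus\dim U})^G$ is finitely generated (Hilbert). If it is generated in degrees at most $d_0$, then so is $\mathrm{Sym}(U^{\oplus m})^G$ for every $m$ (Weyl [W, Theorem 2.5.A]).

Sections 2–5 contain the whole proof of Theorem 1. Section 6 is a supplement.

## 2. Preliminaries

### Strong generation

Let $A$ be a vertex superalgebra graded by weights in $\frac12\mathbb Z_{\ge0}$, with $A_0=\mathbb C1$ and positive-weight part $A_+$. Write $x(z)=\sum_t x_{(t)}z^{-t-1}$, and put
$$C_1(A)=\partial A+\mathrm{span}\{x_{(-1)}y: x,y\in A_+\}.$$
For a set $X\subset A_+$ of homogeneous elements, put
$$X_-A=\sum_{x\in X,\ j\ge1}x_{(-j)}A .$$
An *$X$-word* is a right-nested Wick product $v={:}\partial^{k_1}x_1\cdots\partial^{k_p}x_p{:}$ with all $x_i\in X$. The empty word is $1$. Part (b) of the next lemma is Li's criterion [Li].

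**Lemma 2.**

(a) *If $v$ is a nonempty $X$-word and $t+1<\sum_i(k_i+1)$, then $v_{(t)}A\subset X_-A$.*

(b) *If $X$ spans $A_+/C_1(A)$, then $X$ strongly generates $A$.*

*Proof.* (a) By definition, ${:}x(z)y(z){:}=x(z)_{\rm reg}\,y(z)\pm y(z)\,x(z)_{\rm sing}$, where the regular part contains the negative modes and the singular part contains the others. So, modulo operators with image in $X_-A$,
$$v(z)\equiv\pm\,\partial^{k_p}x_p(z)_{\rm sing}\cdots\partial^{k_1}x_1(z)_{\rm sing}.$$
The right side contains only powers $z^{-m}$ with $m\ge\sum_i(k_i+1)$.

(b) The span $B$ of the $X$-words is stable under $\partial$ and under the negative modes of elements of $X$. Suppose that $B$ contains all elements of weight less than $N$, where $N>0$. Then it contains the weight $N$ parts of $\partial A$ and $X_-A$. If $x,y\in A_+$ have weights adding up to $N$, then $x$ is a combination of nonempty words, so $x_{(-1)}y\in X_-A$ by (a). Thus $B$ contains the weight $N$ part of $C_1(A)$, and hence all of $A_N$. ∎

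### The Fock space

Give the generators of $F$ weight $\frac12$. (Strong generation does not depend on the choice of grading.) As usual, identify $F$ with the free supercommutative ring on the *variables*
$$\beta^i_k=\partial^k\beta^i,\qquad \gamma^i_k=(-\partial)^k\gamma^i\qquad(k\ge0),$$
with one such family for each tensor factor. We call $k$ the *index* of the variable. Juxtaposition denotes the supercommutative product, and *degree* means polynomial degree. By Wick's theorem, for $x,y$ homogeneous in degree,
$$x_{(-1)}y=xy+(\text{terms of degree}<\deg x+\deg y).\tag{1}$$

Fix one tensor factor. Its variables have the fields
$$\beta^i_a(z)=\sum_{j\ge0}\frac{z^j}{j!}\beta^i_{a+j}-\sum_{k\ge0}\frac{(k+a)!}{(-z)^{k+a+1}}\frac{\partial}{\partial\gamma^i_k},$$
$$\gamma^i_b(z)=\sum_{j\ge0}\frac{(-z)^j}{j!}\gamma^i_{b+j}-\epsilon\sum_{k\ge0}\frac{(k+b)!}{z^{k+b+1}}\frac{\partial}{\partial\beta^i_k}.$$
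Define the even, $GL(V)$-invariant elements
$$q_{ab}=\sum_{i=1}^n\gamma^i_b\beta^i_a\quad(\text{of weight }a+b+1),\qquad J^l=q_{l0}.$$
Multiplying the two fields in normal order gives
$$q_{ab}(z)=e^{z\partial}q_{ab}-\sum_{i,j,k}\Big(\frac{(k+b)!}{j!}z^{j-k-b-1}\beta^i_{a+j}\frac{\partial}{\partial\beta^i_k}+\frac{(k+a)!}{j!}(-z)^{j-k-a-1}\gamma^i_{b+j}\frac{\partial}{\partial\gamma^i_k}\Big)+R_{ab}(z).\tag{2}$$
The first term acts by multiplication. The last term contains only powers $z^{-m}$ with $m\ge a+b+2$, and its coefficients are combinations of the operators $\sum_i\partial^2/\partial\gamma^i_k\partial\beta^i_l$.

We need two coefficients of (2). Put
$$h(a,b)=\frac1{a+b+1}.$$
The coefficient of $z^0$ is
$$(q_{ab})_{(-1)}=q_{ab}-D_{ab},\tag{3}$$
where $D_{ab}$ is the even derivation given by
$$D_{ab}\,\beta^i_k=h(k,b)\,\beta^i_{k+a+b+1},\qquad D_{ab}\,\gamma^i_k=h(a,k)\,\gamma^i_{k+a+b+1}.$$

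Next, for $s\ge0$ and a polynomial $P$ in one variable, let $\theta_{s,P}$ be the even derivation given by
$$\theta_{s,P}\,\beta^i_k=P(k)\,\beta^i_{k+s},\qquad \theta_{s,P}\,\gamma^i_k=-P(-k-s-1)\,\gamma^i_{k+s}.$$
For $t\ge0$, the coefficient of $z^{-t-1}$ in (2), with $(a,b)=(s+t,0)$, is
$$(J^{s+t})_{(t)}=-\theta_{s,P_t},\qquad P_t(\xi)=\xi(\xi-1)\cdots(\xi-t+1).\tag{4}$$
All these derivations kill the variables of the other tensor factor, if there is one.

## 3. The quadratic fields decouple

Let $W$ be the subring generated by the $q_{ab}$ of one tensor factor. By the Leibniz rule, every coefficient of (2) preserves $W$. (The second-order operators turn one factor $q$ into a constant, or two factors into a multiple of a single $q$.) Conversely, (3) and induction on degree show that $W$ is spanned by iterated Wick products of the $q_{ab}$. Hence $W$ is the vertex subalgebra generated by the $q_{ab}$.

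In this section, $\equiv$ means congruence modulo $C_1(W)$. From $\partial q_{ab}=q_{a+1,b}-q_{a,b+1}$ and from (3), we get
$$q_{ab}\equiv J^{a+b},\qquad\quad q_{ab}\,f\equiv D_{ab}f\quad(f\in W_+).\tag{5}$$

**Lemma 3 (cycle formula).** *Let $k\ge1$ and $N=\sum_{i=1}^k(a_i+b_i+1)$. Then*
$$q_{a_1b_1}\cdots q_{a_kb_k}\equiv N\Big(\sum_{\sigma}\prod_{i=1}^kh(a_i,b_{\sigma(i)})\Big)J^{N-1},$$
*where $\sigma$ runs over the $k$-cycles in the symmetric group $S_k$.*

*Proof.* For $k=1$ this is the first congruence in (5). For $k>1$, put $s=a_k+b_k+1$ and $f=\prod_{i<k}q_{a_ib_i}$. By (5),
$$q_{a_kb_k}f\equiv\sum_{i<k}h(a_i,b_k)\,f\big|_{a_i\to a_i+s}+\sum_{j<k}h(a_k,b_j)\,f\big|_{b_j\to b_j+s}.$$
Expand each term by induction as a sum over $(k-1)$-cycles $\tau$. For fixed $\tau$, pair term $i$ of the first sum with term $j=\tau(i)$ of the second. In both terms, the substitution changes only the factor $h(a_i,b_j)$ of the product belonging to $\tau$. In both, it changes that factor to $1/(u+v)$, where
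$$u=a_i+b_k+1,\qquad v=a_k+b_j+1.$$
So the pair together replaces $h(a_i,b_j)$ by
$$\frac1{u+v}\Big(\frac1u+\frac1v\Big)=\frac1{uv}=h(a_i,b_k)\,h(a_k,b_j).$$
The result is the product belonging to the $k$-cycle obtained from $\tau$ by inserting $k$ between $i$ and $j$. Every $k$-cycle arises from exactly one pair $(\tau,i)$. ∎

From now on, put $\nu=n^2+2n$.

**Proposition 4.** *$W$ is strongly generated by $J^0,\dots,J^{\nu-1}$.*

*Proof.* By Lemma 3, the $J^l$ span $W_+/C_1(W)$. By Lemma 2(b), it suffices to show that $J^{N-1}\equiv0$ for every $N\ge(n+1)^2$.

*Odd generators.* We have $q_{00}^{\,n}\,q_{0,N-n-1}=0$, since this product has degree $n+1$ in the $n$ odd variables $\beta^i_0$. By Lemma 3, it is congruent to a positive multiple of $J^{N-1}$.

*Even generators.* Choose nonnegative integers $a_0<\dots<a_n$ and $b_0<\dots<b_n$ with $\sum_i(a_i+b_i+1)=N$. This is possible because $N\ge(n+1)^2$. The matrix $(q_{a_ib_j})$ is the product of an $(n+1)\times n$ matrix and an $n\times(n+1)$ matrix over a commutative ring, so its determinant vanishes. There are $n!$ cycles of length $n+1$ in $S_{n+1}$, each of sign $(-1)^n$. Hence Lemma 3 gives
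$$0=\det(q_{a_ib_j})\equiv N\sum_\sigma\sum_{\pi\in S_{n+1}}\mathrm{sgn}(\pi)\prod_ih(a_i,b_{\pi\sigma(i)})\,J^{N-1}
=(-1)^n\,n!\,N\,\det\Big(\frac1{a_i+b_j+1}\Big)J^{N-1}.$$
The last determinant is nonzero by Cauchy's formula. ∎

For example, in $\mathcal S$ with $n=1$, the equal elements $q_{00}q_{11}$ and $q_{01}q_{10}$ are congruent to $J^3$ and $\frac43J^3$ respectively. So $J^3\equiv0$.

## 4. Removing high derivatives

Let $T$ consist of the elements $J^0,\dots,J^{\nu-1}$ of each tensor factor of $F$.

**Proposition 5.** *A monomial of degree $d$ that contains a variable of index at least $d\nu$ lies in $T_-F$.*

*Proof.* Write the monomial as $\pm xf$, where $x$ is a variable of index $m\ge d\nu$. We use the operators $J^l$ and $\theta_{s,P}$ of the tensor factor containing $x$. There are $d$ integers $s$ with $d(\nu-1)<s\le d\nu$, and $f$ has only $d-1$ factors. So we can choose such an $s$ for which $m-s$ is not the index of any variable in $f$.

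We first claim that
$$\theta_{s,P}F\subset T_-F\qquad\text{whenever }\deg P<d.\tag{6}$$
Let $0\le t<d$. By Proposition 4, $J^{s+t}$ is a combination of $T$-words ${:}\partial^{k_1}x_1\cdots\partial^{k_p}x_p{:}$ of weight $s+t+1$. Elements of $T$ have weight at most $\nu$, so each of these words satisfies
$$\nu\sum_i(k_i+1)\ \ge\ s+t+1\ >\ \nu(t+1).$$
By Lemma 2(a) and (4), $\theta_{s,P_t}F\subset T_-F$. The polynomials $P_0,\dots,P_{d-1}$ span those of degree less than $d$, which proves (6).

Now call $k$ the *node* of $\beta^i_k$, and $-k-s-1$ the *node* of $\gamma^i_k$. Variables with different indices have different nodes. Let $x'$ be the variable $x$ with its index lowered to $m-s$. By Lagrange interpolation, there is a polynomial $P$ of degree less than $d$ that equals $1$ at the node of $x'$ and vanishes at the nodes of the variables in $f$. Then $\theta_{s,P}(x'f)=\pm xf$, so $xf\in T_-F$ by (6). ∎

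## 5. Proof of Theorem 1

Put $A=F^G$ and $U=V\oplus V^*$.

**Step 1. The supercommutative ring $A$ is generated in degrees at most $d_0$.**

For $F=\mathcal S$ this is the Hilbert–Weyl theorem. To include odd variables, let $d>d_0$ and apply that theorem to the multilinear part $U^{\otimes d}$ of $\mathrm{Sym}(U^{\oplus d})$. It shows that every invariant tensor in $U^{\otimes d}$ is a sum of products of two invariant tensors occupying complementary nonempty sets of slots.

The degree $d$ part of $F$ is the sum of the images of the multiplication maps $U_1\otimes\dots\otimes U_d\to F$, where each $U_i\cong U$ is spanned by the variables of one index in one tensor factor. Since $G$ is reductive, every invariant is a sum of images of invariant tensors. Each $U_i$ is purely even or purely odd, so reordering the slots only changes a sign. This proves Step 1.

**Step 2. The generators.**

Let $K$ be the span of the monomials of degrees $1,\dots,d_0$ whose indices are all less than $d_0\nu$. It is finite-dimensional and $G$-stable, and $T\subset K^G$. By Lemma 2(b), it suffices to show that every $f\in A$, homogeneous of degree $d\ge1$, lies in $K^G+C_1(A)$. We use induction on $d$.

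Suppose $d\le d_0$. By Proposition 5, $f\in K+T_-F$. The $G$-equivariant projection $F\to A$ fixes $f$ and commutes with the modes of the invariant elements of $T$. Therefore
$$f\in K^G+T_-A\subset K^G+\mathrm{span}\,T+C_1(A)=K^G+C_1(A).$$

Suppose $d>d_0$. By Step 1, $f=\sum_i x_iy_i$, where $x_i,y_i$ are homogeneous invariants of positive degrees adding up to $d$. The element $\sum_i(x_i)_{(-1)}y_i$ lies in $C_1(A)$. By (1), it differs from $f$ by an element of $A_+$ of degree less than $d$, and the induction hypothesis applies to that element.

Hence a homogeneous basis of $K^G$ strongly generates $F^G$. ∎

## 6. Supplement: other free fields

The same argument proves the later generalizations to other free fields [L3, L4, CL1, CL2]. Call a vertex superalgebra a *block* if it is freely generated by a finite-dimensional space $U$, purely even ($\epsilon=1$) or purely odd ($\epsilon=-1$), with
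$$u(z)v(w)\sim (r-1)!\,\langle u,v\rangle\,(z-w)^{-r}.$$
Here $r\ge1$, and the form is nondegenerate with $\langle v,u\rangle=\epsilon(-1)^r\langle u,v\rangle$. Examples are Heisenberg algebras, free fermions, symplectic fermions, and $\mathcal S$ with its full symmetry group $Sp_{2n}$.

**Theorem 6.** *Let $F$ be a finite tensor product of blocks, and let a reductive group $G$ act on the generating space of each block by isometries. Then $F^G$ is strongly finitely generated.*

*Proof.* Fix a block, give $U$ weight $r/2$, and put $m=\dim U$ and $u_k=\partial^ku$. Choose two bases $\beta^i,\gamma^i$ of $U$ with $\langle\gamma^i,\beta^j\rangle=-\epsilon\delta_{ij}$. Put
$$q_{ab}=\sum_i\big((-\partial)^b\gamma^i\big)\big(\partial^a\beta^i\big),\qquad J^l=q_{l0},\qquad h(a,b)=\frac1{a+b+r}.$$
Then $q_{ab}$ has weight $a+b+r$, and $q_{ba}=(-1)^{a+b+r}q_{ab}$. By Wick's theorem, the first-order part of $-q_{ab}(z)$ is the derivation
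$$u_k\mapsto\sum_{j\ge0}\Big(\frac{(k+b+r-1)!}{j!}z^{j-k-b-r}u_{a+j}+(-1)^{a+b+r}\frac{(k+a+r-1)!}{j!}z^{j-k-a-r}u_{b+j}\Big).\tag{7}$$
The second-order part contains only powers $z^{-e}$ with $e\ge a+b+2r$. As before, the ring $W$ generated by the $q_{ab}$ is a vertex subalgebra, and (3) and (5) hold with
$$D_{ab}u_k=\big(h(k,b)+(-1)^{a+b+r}h(k,a)\big)u_{k+a+b+r}.$$

*Decoupling.* By (5), $J^{N-r}$ spans the weight $N$ part of $W_+/C_1(W)$. For odd $N$ its class is zero, because $q_{ab}\equiv q_{ba}=-q_{ab}$.

For a product of $k$ factors $q_{a_ib_i}$, each of even weight, Lemma 3 holds with two changes. We replace $J^{N-1}$ by $J^{N-r}$. We also sum over those perfect matchings of the $2k$ index positions that join the $k$ factors into a single loop, where a matched pair of indices $c,c'$ contributes $h(c,c')$. The induction is the same, except that a new factor $q_{ab}$ can be inserted into a matched pair in two ways:
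$$\frac{h(c,a)+h(c,b)+h(c',a)+h(c',b)}{c+c'+a+b+2r}=h(c,a)h(b,c')+h(c,b)h(a,c').$$

Let $N$ be large and even.

* If $U$ is odd, use a relation $q_{0b_0}\cdots q_{0b_m}=0$ of weight $N$ with every $b_j+r$ even. The resulting coefficient of $J^{N-r}$ is positive.
* If $U$ is even, use a relation $\det(q_{a_ib_j})_{0\le i,j\le m}=0$ of weight $N$, with the $a_i$ distinct and even and the $b_j+r$ distinct and even. A matching that pairs two $a$-positions cancels on antisymmetrizing in the $a_i$, since $h$ is symmetric. The other matchings are the cycles of Lemma 3, and give a nonzero multiple of a Cauchy determinant.

So $J^{N-r}\equiv0$ for all large $N$, and finitely many $J^l$ strongly generate $W$. Let $T$ collect these generators over all blocks.

*Interpolation.* By (7), for $s\ge r-1$ and $t\ge0$, the operator $-(J^{s+t-r+1})_{(t)}$ is the derivation
$$u_k\mapsto\big(P_t(k+r-1)-(-1)^sP_t(-k-s-1)\big)u_{k+s}.$$
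Each variable of the block now has two nodes, and different indices give disjoint pairs of nodes. The proof of Proposition 5 therefore applies with polynomials of degree less than $2d$. It shows that a monomial of degree $d$ lies in $T_-F$ as soon as one of its indices exceeds a bound depending only on $d$ and $F$.

Finally, Section 5 applies with this bound, taking $U$ there to be the direct sum of the generating spaces. The spaces $U_i$ in Step 1 are then quotients of $U$, so we precompose the multiplication maps with the surjections $U^{\otimes d}\to U_1\otimes\dots\otimes U_d$. ∎
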